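\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbf Q}\newcommand{\Z}{\mathbf Z}\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}\newcommand{\T}{\mathbf T}\newcommand{\W}{\mathbf W}
\newcommand{\HH}{\mathbf H}\newcommand{\co}{\mathcal O}\newcommand{\p}{\mathfrak p}
\newcommand{\ff}{\mathfrak f}\newcommand{\fg}{\mathfrak g}\newcommand{\gm}{\mathfrak m}
\newcommand{\LL}{\mathcal L}\newcommand{\CS}{\mathcal S}\newcommand{\CX}{\mathcal X}
\newcommand{\CM}{\mathcal M}\newcommand{\CQ}{\mathcal Q}\newcommand{\reg}{\mathcal R}
\newcommand{\tL}{\widetilde\Lambda}\newcommand{\tT}{\widetilde{\mathbf T}}
\newcommand{\tP}{\widetilde\Psi}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\loc}{loc}\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{char}\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Col}{Col}\DeclareMathOperator{\col}{col}
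\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Fr}{\mathrm{Fr}}\newcommand{\str}{\mathrm{str}}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\theoremstyle{definition}\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Anticyclotomic Selmer groups of CM elliptic curves]{The structure of anticyclotomic Selmer groups of CM elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a CM elliptic curve with root number $-1$. Agboola and Howard related the torsion in its dual anticyclotomic Selmer group to a derivative of Katz's $p$-adic $L$-function. Their formula involves a regulator, and holds up to powers of $p$ at good ordinary primes $p>3$. We prove the exact formula, at every split prime and for every self-dual grossencharacter of an imaginary quadratic field. We then remove the regulator: derivatives in ring class directions determine the torsion submodule up to pseudo-isomorphism. We also give versions of both results at inert and ramified primes.
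\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction and statement of results}

Let $K$ be an imaginary quadratic field with quadratic character $\omega$. Let $\psi$ be a grossencharacter of $K$ of type $(k+1,-k)$, $k\ge0$, which is self-dual: $\psi(n\co_K)=\omega(n)n$ for positive integers $n$ prime to the conductor. The basic example is the character of an elliptic curve $E_{/\Q}$ with complex multiplication by $K$. Fix any prime $p$ and an embedding $\Q^{\rm al}\hookrightarrow\C_p$. We regard $\psi$ as a character $G_K\to\co^\times$, where $\co$ is the integer ring of a finite extension of $\Q_p$, with uniformizer $\pi$. Write $\ff$ for the prime-to-$p$ part of the conductor, $\tau$ for complex conjugation, and $\psi^\tau(g)=\psi(\tau g\tau)$.

Denote by $K_\infty$ the $\Z_p^2$-extension of $K$ and by $D_\infty$ the anticyclotomic $\Z_p$-extension. Put
$$\Delta=\Gal(D_\infty/K),\qquad \Lambda=\co[[\Delta]],\qquad \tL=\co[[\Gal(K_\infty/K)]],$$
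and fix a topological generator $\gamma$ of $\Gal(K_\infty/D_\infty)$. Group-like elements are written $[g]$. A subscript $R_0$ indicates completed tensor product with the Witt vectors $R_0$ of $\F_p^{\rm al}$.

Suppose first that $p=\p\p^*$ splits, with $\p$ induced by our embedding. For a multiple $\fg$ of $\ff$ prime to $p$, let $\mu_\fg$ be Katz's measure on $\Gal(K(\fg p^\infty)/K)$ attached to $\p^*$. The two-variable $p$-adic $L$-function is
$$\LL=\int\psi^\tau(g)[g]\,d\mu_\ff(g)\in\tL_{R_0}.$$
If $\psi$ has root number $-1$ then $\gamma-1$ divides $\LL$, and we let $\LL_1\in\Lambda_{R_0}$ be the image of $\LL/(\gamma-1)$. Let $X$ be the Pontryagin dual of the group of classes in $H^1(D_\infty,\co(\psi^\tau)\otimes\Q_p/\Z_p)$ which are locally trivial away from $\p^*$. For an elliptic curve this is the dual of $\mathrm{Sel}_{\p^*}(E/D_\infty)$. Let $\CX$ be the characteristic ideal of the torsion submodule of $X$, and let $\reg$ be the regulator of the $\Lambda$-adic height pairing (Definition \ref{D:reg}).

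For an elliptic curve over $\Q$ with root number $-1$ and a good ordinary prime $p>3$, Agboola and Howard \cite[Theorem A]{AH} proved that $X$ has rank one and that $\CX\reg=(\LL_1)$ after inverting $p$. Arnold \cite{Ar} treated CM forms of higher weight. Further extensions of the underlying main conjectures, to fields of any class number, are in \cite{BCST,Ca}. Our first result is the exact formula. For a prime $v\mid\ff$ which is not split over $\Q$, set
$$t_v=\min_{g\in G_{K_v}}\ord_\pi(\psi(g)-1),\qquad\text{and let}\quad t=\sum_v t_v.$$

\begin{Theorem}\label{A}
Let $p$ be any prime split in $K$, and suppose that $\psi$ has root number $-1$. Then $X$ has rank one, its torsion submodule is finitely generated over $\Z_p$, and
$$\pi^t\cdot\CX\cdot\reg=(\LL_1)$$
as ideals of $\Lambda_{R_0}$.
\end{Theorem}

Here $p$ may be $2$ or $3$, may be anomalous, and may divide the class number or the conductor. In the setting of \cite{AH}, inertia at $v\mid\ff$ acts through a nontrivial subgroup of $\co_K^\times$, so $t=0$ and their formula holds integrally. In general $t$ can be positive, for instance after twisting by a ring class character of order $p$ whose conductor is an inert prime of good reduction.

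A formula of this kind determines only the product $\CX\reg$. Our second result finds $\CX$ itself, and each elementary divisor of $X$, from Katz's measures. Call $\rho:G_K\to\Z/p^n\Z$ an \emph{auxiliary character} if it is a ring class character whose conductor is an inert prime $\ell\nmid p\ff$, if it is surjective on inertia at $\ell$, and if it is trivial on the decomposition groups above $p$. For such characters $\rho_1,\dots,\rho_r$ with distinct conductors $\ell_1,\dots,\ell_r$, form
\begin{equation}\label{E:tame}
\int\rho_1(g)\cdots\rho_r(g)\,\psi^\tau(g)[g]\,d\mu_{\ff\ell_1\cdots\ell_r}(g)\in\Lambda_{R_0}/p^n.
\end{equation}
This element is determined by central values of complex $L$-functions of ring class twists of $\psi$. A \emph{tame derivative of order $r$} is a limit of elements \eqref{E:tame}, with $n\to\infty$, in the topology defined by $\pi$ and the augmentation ideal.

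\begin{Theorem}\label{B}
Under the assumptions of Theorem \ref{A}, there is a pseudo-isomorphism
$$X\sim\Lambda\oplus\bigoplus_{i\ge1}(\Lambda/f_i)^2,$$
where the $f_i$ are distinguished polynomials, almost all equal to $1$, and $f_{i+1}\mid f_i$. For every $i\ge1$, the greatest common divisor of the tame derivatives of order at most $2i-1$ is
$$\pi^t(f_if_{i+1}f_{i+2}\cdots)^2 .$$
In particular, $\pi^t\CX$ is the greatest common divisor of the tame derivatives of order one.
\end{Theorem}

When $p$ does not split, the role of $X$ is played by a signed Selmer module, defined in \S\ref{S:selmer}. It is the module of rank one studied in \cite{AH2,BKO} for inert $p$ and in \cite{BKNO} for ramified $p$.

\begin{Theorem}\label{C}
Let $p$ be inert or ramified in $K$, and let $\psi$ have either root number. With the definitions of \S\S\ref{S:selmer}, \ref{S:L}, \ref{S:height} and \ref{S:classes}, the conclusions of Theorem \ref{A} hold over $\Lambda$. So do those of Theorem \ref{B}, provided $\ff\ne\co_K$.
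\end{Theorem}

The condition $\ff\ne\co_K$ is automatic unless $K$ is unramified outside $p$. It cannot be dropped (Remark \ref{R:49}). At non-split primes $\LL_1$ and $\reg$ depend on a common auxiliary choice, while the tame derivatives do not.

At split primes, Rubin proved that $\LL_1\neq0$ in the appendix to \cite{AH}, and Burungale \cite{Bu} proved this for a much larger class of characters. We do not prove it in general; Theorem \ref{A} shows that it is equivalent to $\reg\ne0$. Theorem \ref{B} does not depend on it.

The paper is arranged as follows. Section 1 contains the duality arguments. In Section 2 we descend the main conjecture of Rubin \cite{Ru}, as extended to all $p$ by Johnson-Leung and Kings \cite{JLK}, to $D_\infty$. For this the elliptic units must be nontrivial over $D_\infty$. We prove that by the method which Cornut \cite{Co} and Vatsal \cite{Va} used for Heegner points, and the proof also gives the vanishing of the $\mu$-invariant of $\CX$. The corresponding analytic $\mu$-invariants were found by Finis \cite{Fi} and Hsieh \cite{Hs} at odd split primes, and by Burungale, He, Kobayashi and Ota \cite{BHKO} at good inert primes. Section 3 deduces Theorem \ref{A} from Rubin's height formula, as in \cite{AH}. Section 4 proves Theorem \ref{B}. The idea of reading the structure of a Selmer group from derivatives goes back to Kolyvagin, and was developed by Mazur--Rubin \cite{MR}, Kurihara \cite{Ku}, Kim \cite{Ki} and, for elliptic units and class groups, Ohshita \cite{Oh}. Our use of inert primes is modelled on the Jochnowitz congruences of \cite{BD} and on \cite{Ho}, and we pass to the limit by Sweeting's device \cite{Sw}.

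\subsection{Notation and conventions}
Let $\varepsilon$ be the cyclotomic character, so that $\psi\psi^\tau=\varepsilon$. The ideal $\ff$ is stable under $\tau$, and is divisible by each ramified prime of $K$ not above $p$. Frobenius elements and Artin symbols $\sigma_a$ are arithmetic. Let $S$ be the set of primes dividing $p\ff$, and $G_S$ the Galois group of the maximal extension of $K$ unramified outside $S$.

Let $\tT$ be $\tL$ with $G_K$ acting by $\tP(g)=\psi(g)[g]^{-1}$. Its reduction modulo $I=(\gamma-1)$ is $\T$, with character $\Psi$; thus $\Psi\Psi^\tau=\varepsilon$. Put $\W=\Hom_{\rm cont}(\T,\mu_{p^\infty})$. We write $\gm$ for the maximal ideal of $\Lambda$ and $\CQ$ for its fraction field. The letter $P$ denotes a height one prime of $\Lambda$, possibly $(\pi)$, and $k(P)$ its residue field. We use freely that Galois cohomology over these rings is computed by perfect complexes compatible with base change, and satisfies local and global duality \cite{Ne}.

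\section{Galois cohomology}

\subsection{Local modules}
For a rational prime $q$ set $H^i(K_q,\cdot)=\bigoplus_{v\mid q}H^i(K_v,\cdot)$, and put $H=H^1(K_p,\T)$. If $b$ is a cocycle for $\T$, then $b^\tau(g)=b(\tau g\tau)$ is a cocycle for $\T^*=\Hom_\Lambda(\T,\Lambda(1))$. Hence there are $\Lambda$-bilinear pairings on $H^1(K_q,\T)$,
$$\langle a,b\rangle_q=\sum_{v\mid q}\mathrm{inv}_v(a\cup b^\tau)\in\Lambda .$$

\begin{Lem}\label{L:p}
For $v\mid p$, both $\Psi$ and $\Psi^\tau$ are nontrivial on $G_{K_v}$ modulo every $P$. Hence $H^2(K_p,\T)$ is finite, $H_P$ is free of rank two, and $\langle\ ,\ \rangle_p$ is perfect on $H_P$.
\end{Lem}
\begin{proof}
By symmetry it suffices to treat $\Psi$. The decomposition group of $v$ in $\Delta$ is infinite, which settles $P=(\pi)$. Let $P\ne(\pi)$ and suppose that $\Psi\equiv1$ on $G_{K_v}$. Then $\Psi\equiv\varepsilon$ on $G_{K_{\tau v}}$, so $v\ne\tau v$. Let $a$ generate a positive power of $v$, and evaluate $\Psi\bmod P$ on the principal idele $a$. The factor at $v$ is $1$, the factor at $\tau v$ is $a^{-1}$, and the others are roots of unity. So $a$ is a root of unity, which is absurd. The remaining claims follow from local duality and the Euler characteristic formula.
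\end{proof}

\begin{Lem}\label{L:f}
For $v\mid\ff$ the module $H^1(K_v,\T)$ is torsion. The module $H^2(K_v,\T)$ is finite if $v$ is split over $\Q$, and is $\Lambda/\pi^{t_v}$ otherwise.
\end{Lem}
\begin{proof}
By duality $H^2(K_v,\T)=\Lambda/(\Psi^\tau(g)-1:g\in G_{K_v})$. Inertia contributes a nonzero constant to this ideal. The decomposition group of $v$ in $\Delta$ is infinite if $v$ is split and trivial otherwise. This gives the second claim, and the first follows from the Euler characteristic formula.
\end{proof}

In particular $\langle\ ,\ \rangle_q=0$ for $q$ below $\ff$.

\subsection{Selmer modules}\label{S:selmer}
Put $\CS=H^1(G_S,\T)$ and $X_S=H^1(G_S,\W)^\vee$. Local duality gives maps $H^1(K_v,\T)\to X_S$. Let $H^+\subset H$ be the saturation of $\loc_p\CS$.

\begin{Def}
Let $X$ be the quotient of $X_S$ by the images of $H^+$ and of the $H^1(K_v,\T)$ for $v\mid\ff$. Let $X_\str$ be the quotient of $X$ by the image of $H$.
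\end{Def}

Under the assumptions of Theorem \ref{A} we shall see in \S\ref{S:L} that $H^+=H^1(K_\p,\T)$. By Shapiro's lemma, $X$ is then the module of the introduction. (At $v\notin S$ unramified classes for $\W$ are trivial, since $\Psi^\tau(\Fr_v)\ne1$.)

\begin{Lem}\label{L:uc}
For $B=\Lambda$ or $\Lambda/P$ there is a pairing $(\ ,\ ):X_S\times H^1(G_S,\T\otimes B)\to B$ which restricts to the local pairings on the images of the $H^1(K_q,\T)$. It induces an isomorphism
$$H^1(G_S,\T\otimes B)_P\cong\Hom(X_{S,P},B_P).$$
\end{Lem}
\begin{proof}
We have $\W=\T^*\otimes\Lambda^\vee$. Define $(x,b)$ to be the element of $B$ on which each $\nu\in B^\vee=\Hom_\Lambda(B,\Lambda^\vee)$ takes the value $x(\nu\circ b^\tau)$. By Lemma \ref{L:p}, and because $G_S$ has $p$-cohomological dimension at most two, $R\Gamma(G_S,\T^*)_P$ is represented by a map of finite free modules in degrees $1$ and $2$. The module $X_{S,P}$ is the cokernel of its transpose, and the claim follows.
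\end{proof}

\begin{Prop}\label{P:duality}
Suppose that $H^2(G_S,\T)$ is torsion. Then $\CS$, $H^+$ and $X$ have rank one, and $H^+$ is isotropic. Let $s$ generate the double dual of $\CS$, let $\col$ generate $\Hom_\Lambda(H/H^+,\Lambda)$, and define $\eta\in\Lambda$ by
$$\langle a,\loc_ps\rangle_p=\eta\cdot\col(a)\qquad(a\in H).$$
Then $\eta\neq0$, and
$$\ch H^2(G_S,\T)=\pi^t\ch X_\str,\qquad \ch X_\str=\eta\,\CX .$$
\end{Prop}
\begin{proof}
Global duality gives the exact sequence
$$0\to X_\str\to H^2(G_S,\T)\to\bigoplus_{v\in S}H^2(K_v,\T)\to H^0(K,\W)^\vee\to0 .$$
The last term is finite by Lemma \ref{L:p}. So $X_\str$ is torsion, and the first equality follows from Lemmas \ref{L:p} and \ref{L:f}.

By the Euler characteristic formula $\CS$ has rank one. Lemma \ref{L:uc} shows that $(\cdot,s):X_{S,P}\to\Lambda_P$ is surjective with torsion kernel. As $X_\str$ is torsion, the image of $H$ in $X_S$ is not, so $\langle\cdot,\loc_ps\rangle_p\ne0$ and $H^+$ has rank one. The reciprocity law and Lemma \ref{L:f} give $\langle s,s\rangle_p=0$. Hence $H^+$ is isotropic, $\eta$ is well defined and nonzero, and $(\cdot,s)$ identifies $X_P$ modulo torsion with $\Lambda_P$. The map $(H/H^+)_P\to X_P$ has cokernel $X_{\str,P}$, and its composite with $(\cdot,s)$ is injective with image $\eta\Lambda_P$. This proves the second equality.
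\end{proof}

\section{Elliptic units and $L$-functions}

\subsection{The twisted elliptic units}\label{S:units}
Fix an integer $c>1$ prime to $6p\ff$. On any elliptic curve $E$, over any base, there is a canonical function $\theta_c$ with divisor $c^2(0)-E[c]$. It is compatible with norms under isogenies of degree prime to $c$ \cite[\S1.3]{Ka}. Write $\theta_c(x;L)$ for its value at $x\in\C/L$. If $L\subset K$, $x\in K/L$, and $a$ is a finite idele of $K$, the theory of complex multiplication gives
\begin{equation}\label{E:cm}
\sigma_a^{-1}\theta_c(x;L)=\theta_c(ax;aL).
\end{equation}

For $\fg$ prime to $pc$, the $p$-units $\theta_c(1;\fg p^n)\in K(\fg p^n)$, $n\gg0$, are norm compatible. Kummer theory and twisting turn them into a class in $H^1(K,B(\chi))$, for any continuous character $\chi$ of $\Gal(K(\fg p^\infty)/K)$ with values in a pro-$p$ ring $B$. Multiplying $\fg$ by a prime $\lambda$ multiplies this class by $1-\chi(\Fr_\lambda)/\mathrm N\lambda$ if $\lambda\nmid\fg$, and does not change it otherwise \cite[\S3.2]{JLK}.

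Let $\zeta_c\in H^1(G_S,\tT)$ be the class for $\fg=\ff$ and $\chi=\tP$, and let $z_c\in\CS$ be its reduction. The element $c^2-\varepsilon\tP^{-1}(\sigma_{c\co_K})$ reduces modulo $I$ to the nonzero integer $d_c=c^2-\omega(c)c$. Put
$$\zeta=\frac{\zeta_c}{c^2-\varepsilon\tP^{-1}(\sigma_{c\co_K})}\in H^1(G_S,\tT)_I,\qquad z=\frac{z_c}{d_c}.$$
If $M$ has rank one and $y$ is a nonzero element of its generic fibre, $\ch(M/y)$ denotes the fractional ideal $b^{-1}\ch(M/by)$, for any $b\ne0$ with $by\in M$.

\begin{Thm}[Rubin, Johnson-Leung--Kings]\label{T:JLK}
For every $p$, the module $H^1(G_S,\tT)$ has rank one, $H^2(G_S,\tT)$ is torsion, $\zeta\neq0$, and
$$\ch\big(H^1(G_S,\tT)/\zeta\big)=\ch H^2(G_S,\tT).$$
\end{Thm}
\begin{proof}
Write $\psi\varepsilon^{-1}$ as a character of finite order times a character of $\Gal(K_\infty/K)$. The statement is the twist by the latter of the main conjecture \cite[Theorem 5.2]{JLK} for the former. The local terms at primes dividing $\ff$ are pseudo-null over $\tL$, so it does not matter whether these primes are inverted.
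\end{proof}

\subsection{Nonvanishing over $D_\infty$}
Put $m=t+\ord_\pi d_c$ and $A=\co/\pi^{m+1}$. This subsection proves the following result.

\begin{Thm}\label{T:mu}
The class $z_c$ does not lie in $\pi^{m+1}\CS_{(\pi)}$.
\end{Thm}

Let $\alpha(a)=\psi^\tau(\sigma_a)$, a character of the finite ideles $\widehat K^\times$. Choose a positive integer $f$ divisible by $\ff$ and with the same prime factors in $K$. Choose $n\ge2$ with $p^nA=0$ and such that, for $N=fp^n$, the character $\alpha\bmod\pi^{m+1}$ has conductor dividing $N$. Write $\co_K=\Z+\Z\vartheta$ and $\co_k=\Z+p^k\Z\vartheta$.

Let $F_k$ be the class field of $U_k=(1+N\widehat\co_k)\cap\widehat\co_K^\times$. By \eqref{E:cm} and norm compatibility,
$$v_k=\theta_c(1;N\co_k)=\prod_{y\in N\Z/Np^k\Z}\theta_c(1+y;Np^k\co_K)$$
is the norm of $\theta_c(1;Np^k\co_K)$ to $F_k$. The union $F_\infty$ of the $F_k$ is the class field of $U_\infty=\bigcap U_k$, whose component at $p$ is $1+p^n\Z_p$. It is a finite extension of $D_\infty$. Put $\Omega=\Gal(F_\infty/D_\infty)$.

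Let $\mathcal T$ be the group of $a\in\widehat K^\times$ with $a_p\in\Q_p^\times$ and $\ord_va=\ord_{\tau v}a$ for all $v$. Its image in $\Gal(F_\infty/K)$ is the finite group $\Omega_0=\mathcal T/\Q^\times U_\infty\subset\Omega$. Moreover
\begin{equation}\label{E:rational}
a_p\in\Q_p^\times\ \text{ and }\ \sigma_a\in\Omega\quad\Longrightarrow\quad a\in\mathcal T .
\end{equation}
Indeed, a power of $a$ lies in $bU_\infty$ for some $b\in K^\times\cap\Q_p^\times=\Q^\times$.

A fundamental domain for $\Q_{>0}$ in $\mathcal T$ is $\prod_q\mathcal T_q$. Here $\mathcal T_p=\Z_p^\times$, while $\mathcal T_q=\co_{K,q}^\times$ for split $q\ne p$, and $\mathcal T_q=\co_{K,q}\setminus q\co_{K,q}$ for non-split $q\ne p$. Choose representatives $a$ of $\Omega_0$ in this domain, trivial outside $N$. The elements $\pm a$ then represent $(\prod\mathcal T_q)/U_\infty$ without repetition.

Consider pairs $(E,j)$, where $E$ is an elliptic curve up to isogeny and $j$ is a $\widehat\Q$-linear isomorphism of $\widehat K$ with the adelic Tate module of $E$. Let $\theta_a(E,j)$ be the value of $\theta_c$ at the point $j(a)$ of the curve with Tate module $j(aN\widehat\co_K)$. Choose a power $N'$ of $N$ such that all the $\theta_a$ have level $N'/p^n$. Let $Y_{/\Q}$ be the open modular curve of full level $N'$. The $\theta_a$ are units on $Y$ over $\Z[1/cN']$. Put
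$$\Theta=\sum_{a}\theta_a\otimes\alpha(a)\in\co(Y)^\times\otimes A .$$

\begin{Lem}\label{L:q}
There is a homomorphism $A\to\Z/p^n\Z$ carrying $\Theta$ to the class of a unit $U$ which is not a constant times a $p^n$-th power on any geometric component of $Y$.
\end{Lem}
\begin{proof}
Let $\mathsf z$ lie in the upper half plane, and put $e(x)=\exp(2\boldsymbol\pi ix)$ and $\mathsf q=e(\mathsf z)$. Identify $(x,y)\in\Q^2$ with $x\mathsf z+y$. Let $L\subset\Q^2$ be a lattice meeting $0\times\Q$ in $0\times d\Z$, $d>0$, and let $w\in\Q^2\setminus L$ have order prime to $c$ modulo $L$. Up to a constant and a power of $\mathsf q$, we have $\theta_c(w;L)=g_w^{c^2}/g_{cw}$, where
$$g_w=\prod_{\pm}\ \prod_{(x,y)\in\pm(w+L)/(0,d)\Z,\ x>0}\big(1-e((x\mathsf z+y)/d)\big).$$
Extend $e$ to $\widehat\Q/\widehat\Z=\Q/\Z$, with local components $e_q$, and give $\widehat\Z$ volume one. Expanding the logarithm, the coefficient of $\mathsf q$ in $-\mathsf q\,d\log g_w/d\mathsf q$ is
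\begin{equation}\label{E:coeff}
\sum_{x\in\Q_{>0}}\int_{\widehat\Q}\Phi(x,xy)e(y)\,dy,\qquad\Phi=\mathbf 1_{w+\widehat L}+\mathbf 1_{-w+\widehat L}.
\end{equation}

We expand $\Theta$ using an isomorphism $j:\widehat K\to\widehat\Q^2$. For $q\nmid N$ take $j(\co_{K,q})=\Z_q^2$. At $p$ take $j(1)=(1,0)$ and $j(p^n\vartheta)=(0,1)$. Then all exponents $x/d$ which occur are $p$-adic units, and all roots of unity which occur have order prime to $p$. We choose $j$ at $q\mid f$ below.

The sum of the functions $\Phi$ over $a$, with weights $\alpha(a)$, is $\bigotimes\Phi_q$. Here $\Phi_q=\mathbf 1_{\Z_q^2}$ for $q\nmid N$, while $\Phi_p(x,y)=\alpha_p(x)\mathbf 1_{\Z_p^\times\times\Z_p}(x,y)$, and $\Phi_q=\alpha_q\mathbf 1_{\mathcal T_q}$ for $q\mid f$. Replacing $w$ by $cw$ multiplies this sum by $\prod_{q\mid N}\alpha_q(c)^{-1}=\omega(c)c$. Each $\Phi_q$ transforms under $\Z_q^\times$ by $\alpha_q$, and $\alpha$ is trivial on $\Q^\times$. So the coefficient \eqref{E:coeff} for $\Theta$ is
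$$d_c\prod_qW_q,\qquad W_q=\sum_{i\in\Z}\alpha_q(q)^{-i}\int_{\Q_q}\Phi_q(q^i,q^iy)e_q(y)\,dy .$$
For $q\nmid f$ only $i=0$ contributes, and $W_q=1$.

For split $q\mid f$, write $K_q=\Q_q^2$ and take $j(x,y)=(x,\beta y)$. Then $W_q=|\beta|\int_{\Z_q^\times}\alpha_q(1,y)e_q(\beta y)dy$. For suitable $\beta$ this is a power of $q$ times a primitive Gauss sum, hence a $p$-adic unit.

For non-split $q\mid f$ take $j(x\vartheta+y)=(x,\beta y)$. Put $F(y)=\alpha_q(\vartheta+y)$. Then
$$W_q=|\beta|\widehat F(\beta),\qquad\widehat F(\beta)=\lim_{i\to\infty}\int_{q^{-i}\Z_q}F(y)e_q(\beta y)\,dy .$$
These are the local integrals met in \cite{Hs}. The function $F$ is invariant under an open subgroup of $\Q_q$, and equals $\alpha_q(y)$ for large $|y|$. So the limit is attained uniformly on compact subsets of $\Q_q^\times$, and Fourier inversion gives
$$F(y)-F(0)=\int\widehat F(\beta)\big(e_q(-\beta y)-1\big)\,d\beta,$$
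where the integrand is locally constant with compact support in $\Q_q^\times$. Suppose that $\pi^{t_q+1}$ divides $\widehat F(\beta)$ for all $\beta\neq0$. Then $F$ is constant modulo $\pi^{t_q+1}$. Taking $|y|$ large, we find that $\alpha_q\equiv1$ on $\Q_q^\times$ and that the constant is $1$. Thus $\alpha_q\equiv1$ on $K_q^\times$, contrary to the definition of $t_q$. We may therefore choose $\beta$ with $\ord_\pi W_q\le t_q$.

With these choices the coefficient has valuation at most $m$. Since $A$ embeds in a power of $\Z/p^n\Z$, some image $U$ of $\Theta$ has the coefficient of $\mathsf q$ in $\mathsf q\,d\log U/d\mathsf q$ not divisible by $p^n$. Suppose that $U$ is a constant times $V^{p^n}$ on the corresponding component. The expansion of $V$, normalized to begin with $1$, has $p$-integral exponents and bounded denominators. By Gauss's lemma it is $p$-integral. So $p^n$ divides that coefficient, a contradiction. Finally, $U$ is defined over $\Q$, and $G_\Q$ permutes the components of $Y$ transitively.
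\end{proof}

Fix a prime $\ell\equiv-1$ modulo $cN'\,\mathrm{disc}(K)$, a place of $\Q^{\rm al}$ above it, and a surjection $\log:\F_{\ell^2}^\times\to\Z/p^n\Z$. Then $\ell$ is inert in $K$, and $\lambda=\ell\co_K$ splits completely in $F_\infty$. The components and the supersingular points of $Y$ modulo $\ell$ are defined over $\F_{\ell^2}$.

For a $\widehat\Q$-linear automorphism $h$ of $\widehat K$, let $x(h)$ be the reduction modulo $\ell$ of the CM point $(\C/\co_K,h)$. Let $h_k$ be trivial away from $p$, and at $p$ let it fix $1$ and send $\vartheta$ to $p^k\vartheta$. We need two known results.
\begin{enumerate}
\item (Ihara \cite{Ih}) A component of the compactification of $Y_{/\F_{\ell^2}}$ has no nontrivial connected unramified covering in which all supersingular points split completely.
\item (Cornut--Vatsal \cite[Corollary 2.10]{CV}) Suppose that $a_1,\dots,a_d\in\widehat K^\times$ have $p$-components distinct modulo $K^\times\Q_p^\times$, and that $k$ is sufficiently large. Let $x_i$ be any supersingular point on the component of $x(a_ih_k)$. Then there is $b\in\widehat K^\times$ with $x(a_ibh_k)=x_i$ for all $i$.
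\end{enumerate}

\begin{Lem}\label{L:nonconst}
The $A$-valued function $\log\Theta$ is nonconstant on the supersingular points of each component.
\end{Lem}
\begin{proof}
Otherwise a constant multiple of $U$ is a $p^n$-th power at every supersingular point of some component. The divisor of $U$ is divisible by $p^n$, because $U$ has level $N'/p^n$. By (1), $U$ is a constant times a $p^n$-th power on that component modulo $\ell$. So the $p^n$-torsion point $p^{-n}\mathrm{div}(U)$ of the Jacobian has trivial reduction, and is therefore trivial. This contradicts Lemma \ref{L:q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mu}]
Since $\Psi(\Fr_\lambda)=-\ell\equiv1\pmod{p^n}$, evaluation at $\Fr_\lambda$ is a linear map $\CS\to\Lambda/\pi^{m+1}$. Its target embeds in its localization at $(\pi)$, so it suffices to show that $z_c(\Fr_\lambda)\ne0$. By Kummer theory, the image of $z_c(\Fr_\lambda)$ in $A[\Gal(F_k\cap D_\infty/K)]$ is a unit times
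$$\sum_{g\in\Gal(F_k/K)}\psi^\tau(g)\log(g^{-1}v_k)\,[g].$$
Take $k$ so large that $\Omega$ embeds in $\Gal(F_k/K)$, and let $a_1,\dots,a_d$ represent $\Omega/\Omega_0$. Elements of $\mathcal T$ commute with $h_k$. So by \eqref{E:cm} the coefficient of $[\sigma_b]$ is
$$\alpha(b)\sum_{i=1}^d\alpha(a_i)\log\Theta\big(x(a_ibh_k)\big).$$
By \eqref{E:rational} we may apply (2). Thus, by varying $b$, we can move the first point through all supersingular points of a component while keeping the others fixed. By Lemma \ref{L:nonconst} some coefficient is nonzero.
\end{proof}

\subsection{Descent}

\begin{Lem}\label{L:descent}
Let $C$ be a perfect complex over $\tL$ with cohomology in degrees $1$ and $2$. Assume that $H^1(C)$ is torsion-free of rank one and that $H^2(C)$ is torsion. Put $\bar C=C\otimes^{\mathbf L}\Lambda$. Suppose that $y\in H^1(C)_I$ satisfies $\ch(H^1(C)/y)=\ch H^2(C)$ and has nonzero image $\bar y\in H^1(\bar C)\otimes\CQ$. Then $H^2(\bar C)$ is torsion and $\ch(H^1(\bar C)/\bar y)=\ch H^2(\bar C)$.
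\end{Lem}
\begin{proof}
As $\bar y\ne0$, the element $y$ generates $H^1(C)_I$. So $H^2(C)_I=0$, and $C_I$ is quasi-isomorphic to $\tL_I\,y$ in degree one. The assumed equality says that $y$ is a basis of $\det^{-1}C\subset\det^{-1}C_I$. Determinants commute with base change, so $\bar y$ is a basis of $\det^{-1}\bar C$. This is the claim.
\end{proof}

\begin{Thm}\label{T:main}
The module $H^2(G_S,\T)$ is torsion. In the notation of Proposition \ref{P:duality}, write $z=\xi s$. Then
$$(\xi)=\pi^t\ch X_\str=\pi^t\eta\,\CX,$$
and $\pi$ divides neither $\eta$ nor $\CX$.
\end{Thm}
\begin{proof}
By Lemma \ref{L:p}, for $v\mid p$ the elements $\tP(g)-1$, $g\in G_{K_v}$, generate an ideal contained in no height one prime. So $H^1(K_v,\tT)$ and $H^1(G_S,\tT)$ are torsion-free. Theorems \ref{T:JLK} and \ref{T:mu} allow us to apply Lemma \ref{L:descent} to $R\Gamma(G_S,\tT)$ and $\zeta$. With Proposition \ref{P:duality} this gives the equalities. The last claim holds because $\ord_\pi\xi\le t$, by Theorem \ref{T:mu}.
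\end{proof}

\subsection{The $p$-adic $L$-function}\label{S:L}
The module $H^1(K_p,\tT)_I$ is free of rank two over the discrete valuation ring $\tL_I$, with reduction $H\otimes\CQ$. We shall fix a linear map
$$\Col:H^1(K_p,\tT)_I\to\tL_I$$
which reduces to a generator $\col$ of $\Hom(H/H^+,\Lambda)$.

Suppose that $p$ splits and the root number is $-1$. Coleman power series give an equivariant map from the $R_0$-span of the inverse limit of semi-local principal units above $\p^*$ in $K(\fg p^\infty)$ to $R_0[[\Gal(K(\fg p^\infty)/K)]]$. It is induced from a local map, and is compatible with norms as $\fg$ varies. Its kernel and cokernel are finitely generated over $R_0$, and it sends the system $\theta_c(1;\fg p^n)$ to $\pm(c^2-\sigma_{c\co_K})\mu_\fg$. See \cite[I.3.7, II.4.12--14, III.1.2--4]{dS}, where the units are the twelfth powers of ours, and also \cite{OV} for $p\le3$.

Extend scalars along $g\mapsto\psi^\tau(g)[g]$. Modules finitely generated over $R_0$ are pseudo-null, and $H^2$ of $\Z_p(1)$ in the local tower is finitely generated over $\Z_p$. So we obtain a pseudo-isomorphism $H^1(K_{\p^*},\tT)_{R_0}\to\tL_{R_0}$ taking $\zeta$ to $\pm\LL$. It is a unit multiple of a generator $\Col$ of the free module $\Hom(H^1(K_{\p^*},\tT),\tL)$. Extend $\Col$ by zero on $H^1(K_\p,\tT)$. Then
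\begin{equation}\label{E:yager}
\LL=u\cdot\Col(\loc_p\zeta),\qquad u\in\tL_{R_0}^\times .
\end{equation}

By Lemma \ref{L:p}, $H^2(K_{\p^*},\T)$ is finite and $H^2(K_{\p^*},\tT)$ is pseudo-null. Apply Lemma \ref{L:descent} to $R\Gamma(K_{\p^*},\tT)$ and the element $y$ with $\Col(y)=1$. It shows that the reduction of $\Col$ generates $\Hom(H^1(K_{\p^*},\T),\Lambda)$.

Twisting by a finite order character $\chi$ of $\Delta$ preserves the root number, because $\chi$ is trivial at non-split places and contributes $\chi_v(-1)=1$ at each split pair. So Katz's interpolation formula shows that $\LL\equiv0\pmod I$. Hence $\loc_{\p^*}z=0$. As $z\ne0$, we get $H^+=H^1(K_\p,\T)$, and $\Col$ has the required reduction.

If $p$ does not split, choose any lift $\Col$ of $\col$, and define $\LL$ by \eqref{E:yager} with $u=1$. Again $\LL\equiv0\pmod I$, since $\loc_pz_c\in H^+$. When $\mu_p\not\subset K_p$ the module $H^1(K_p,\tT)$ is free with reduction $H$, so the lift may be taken with values in $\tL$. In all cases $\LL_1$ is the reduction of $\LL/(\gamma-1)$.

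\section{The height pairing}

\subsection{The regulator and the linear term}\label{S:height}
We use Nekov\'a\v r's construction \cite[\S11.1]{Ne}. After localizing at $I$, the local complexes at $v\mid\ff$ are acyclic, and the one at $p$ is concentrated in degree one. So the Selmer complex with local condition $\ker(\Col)$ is
$$\widetilde C_f=\mathrm{Cone}\Big(R\Gamma(G_S,\tT)_I\xrightarrow{\Col\circ\loc_p}\tL_I[-1]\Big)[-1].$$
Its reduction $C_f$ modulo $I$ has local condition $H^+\otimes\CQ$, and $H^1(C_f)=\CS\otimes\CQ$. Multiplication by $\gamma-1$ on $\widetilde C_f$ gives a Bockstein map $\beta:H^1(C_f)\to H^2(C_f)$. Global duality and $\tau$ give a pairing $H^2(C_f)\times H^1(C_f)\to\CQ$. The height $h(a,b)$ is the pairing of $\beta(a)$ with $b$.

\begin{Def}\label{D:reg}
The regulator is $\reg=h(s,s)\Lambda$. It is the smallest cyclic submodule of $\CQ$ containing $h(\CS,\CS)$.
\end{Def}

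\begin{Prop}[Rubin's height formula]\label{P:height}
Let $a\in H\otimes\CQ$ be such that $\col(a)$ is the reduction of $\Col(\loc_p\zeta)/(\gamma-1)$. Then $h(z,b)=\pm\langle a,\loc_pb\rangle_p$ for all $b\in\CS$.
\end{Prop}
\begin{proof}
A cocycle representing $\zeta$ gives a cochain of $\widetilde C_f$ lifting $z$. Its differential is $\pm\Col(\loc_p\zeta)$, placed in the local term of the cone. So $\beta(z)$ is, up to sign, the image of $a$ under $(H/H^+)\otimes\CQ\to H^2(C_f)$. On that image the global duality pairing is the local pairing at $p$.
\end{proof}

Since $z$ spans $\CS\otimes\CQ$, this formula determines $h$. The pairing of \cite[\S3.1]{AH} satisfies the same formula. So our $\reg$ becomes theirs after inverting $p$.

\begin{Thm}\label{T:A}
The first assertion of Theorem \ref{C} holds, and so does Theorem \ref{A}.
\end{Thm}
\begin{proof}
The claims about $X$ follow from Proposition \ref{P:duality} and Theorem \ref{T:main}. By Proposition \ref{P:height} and \eqref{E:yager}, $\xi h(s,s)=h(z,s)$ is a unit times $\eta\LL_1$. Substitute $(\xi)=\pi^t\eta\CX$ and cancel $\eta$.
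\end{proof}

\section{Tame derivatives}

\subsection{Auxiliary primes}
Fix a nonprincipal ultrafilter on the positive integers. Limits, and the words ``almost all $n$'', refer to it.

An \emph{auxiliary sequence} $i$ consists of auxiliary characters $\rho_{i,n}:G_K\to\Z/M_{i,n}\Z$ with $M_{i,n}\to\infty$, together with a place of $\Q^{\rm al}$ above each conductor $\ell_{i,n}$. We often suppress $n$. Note that $M_i\mid\ell_i+1$. In the decomposition group in $G_K$ choose $\Fr_i$ mapping to the local Artin symbol of $\ell_i$, and an inertia element $\sigma_i$ with $\rho_i(\sigma_i)=1$. All ring class characters vanish on $\Fr_i$, and $\Psi(\Fr_i)=-\ell_i\equiv1\pmod{M_i}$.

The letters $J$ and $Q$ denote finite sets of auxiliary sequences whose conductors are distinct for almost all $n$. Let $T$ be $\T$ or $\T/P$. The groups $H^1(G_{S\cup\{\ell_{i,n}:i\in J\}},T/\gm^kT)$ have order bounded independently of $n$, so their ultraproduct is finite. Let $\HH_J(T)$ be the inverse limit over $k$ of these ultraproducts. Each of its elements is represented by cocycles $b_n$ with values in $T/\gm^{k_n}T$, where $k_n\to\infty$. There are localization maps to $H^1(K_v,T)$ for $v\in S$, and for $i\in J$ there are maps
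$$\varphi_i(b)=\lim b_n(\Fr_i),\qquad\partial_i(b)=\lim b_n(\sigma_i)$$
to $T$. We have $\HH_\emptyset(T)=H^1(G_S,T)$ and $\ker\partial_i=\HH_{J\setminus i}(T)$. Put $\HH_J=\HH_J(\T)$.

\begin{Prop}\label{P:patch}
There are $u_i\in\Lambda^\times$ and $y_i\in X_S$, depending only on $i$, with the following properties.
\begin{enumerate}
\item For $a,b\in\HH_J$,
$$\langle a,b\rangle_p+\sum_{i\in J}u_i\big(\varphi_i(a)\partial_i(b)+\partial_i(a)\varphi_i(b)\big)=0 .$$
\item For $b\in H^1(G_S,T)$ we have $(y_i,b)=u_i\varphi_i(b)$.
\item The sequence $\HH_J\xrightarrow{(\loc,\partial)}\bigoplus_{v\in S}H^1(K_v,\T)\oplus\Lambda^J\to X_S$ is exact, where the basis of $\Lambda^J$ is sent to the $y_i$.
\item The kernel of $\HH_J\to\HH_J(\T/P)$ is $P\HH_J$.
\end{enumerate}
\end{Prop}
\begin{proof}
Fix $k$. For almost all $n$ the decomposition group at $\ell=\ell_i$ acts trivially on $\T/\gm^k$ and on $\mu_{2p^k}$. The local cohomology is then $\Hom(K_\ell^\times,\Lambda/\gm^k)$, with coordinates $\varphi_i$ and $\partial_i$, and the cup product is perfect and alternating. Conjugation of $K_\ell/\Q_\ell$ fixes $\ell$ and inverts the units modulo $p^k$-th powers. It differs from $\tau$ by an element of $G_K$, which acts on values of cocycles by a unit of $\Lambda$. So $b\mapsto b^\tau$ is a unit times $(\varphi_i,\partial_i)\mapsto(\varphi_i,-\partial_i)$, and $\langle\ ,\ \rangle_\ell$ has the form shown in (1).

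Ultraproducts and inverse limits of finite groups are exact. Hence (1) follows from the reciprocity law and Lemma \ref{L:f}. Define $y_i$ by pairing with the local class having $\partial_i=1$. Then (2) is clear, and (3) is the limit of the Poitou--Tate sequences. For (4), let $\varpi$ generate $P$, choose $\varpi'\in\gm\setminus P$, and take the limit of the cohomology sequences of
\[0\to\T/(\varpi^{k-1},\varpi'^k)\xrightarrow{\varpi}\T/(\varpi^k,\varpi'^k)\to\T/(\varpi,\varpi'^k)\to0.\qedhere\]
\end{proof}

By (3) there is an exact sequence
\begin{equation}\label{E:partial}
0\to\CS\to\HH_J\xrightarrow{\partial}\Lambda^J\to X_\str .
\end{equation}
As $X_\str$ is torsion, we may choose $e_i\in\HH_{\{i\}}\otimes\CQ$ with $\partial_ie_i=1$. It is unique modulo $\CQ s$. The elements $s$ and $e_i$, $i\in J$, form a basis of $\HH_J\otimes\CQ$.

\begin{Lem}\label{L:cheb}
\begin{enumerate}
\item If $\ff\ne\co_K$, then the $y_i$ span $X_S\otimes k(P)$, for every $P$.
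\item Given $i\in J$ and a choice of $e_i$, there is an auxiliary sequence $j$, with conductors distinct from those of $J$, such that $\varphi_j(s)\ne0$ and $\varphi_j(e_i)\ne0$.
\end{enumerate}
\end{Lem}
\begin{proof}
We first construct auxiliary characters. Write $\Pic\co_K[1/p]$ as a direct sum of cyclic groups, generated by ideals $\mathfrak a_k$ prime to $\ff$ whose classes have orders $h_k$. Let $V\subset K^\times$ be generated by $\co_K[1/p]^\times$, by generators of the $\mathfrak a_k^{h_k}$, and by their conjugates. Suppose that $\ell$ is a large prime with Frobenius $\tau$ in $K(\mu_{p^n},V^{1/p^n})$. Then $\ell$ is inert, $p^n\mid\ell+1$, and all elements of $V$ are $p^n$-th powers modulo $\ell$. Consider the exact sequence
$$\co_K[1/p]^\times\to\F_{\ell^2}^\times/\F_\ell^\times\to\Pic(\Z+\ell\co_K)[1/p]\to\Pic\co_K[1/p]\to0 .$$
A surjection from the second term to $\Z/p^n\Z$ extends to the third, by sending each $\mathfrak a_k$ to $0$. The extension is an auxiliary character.

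Put $L=K(\mu_{p^\infty},V^{1/p^\infty})$. Given a sequence $g_n\in\tau G_L$ and finitely many classes $b\in\HH_J(T)$, Chebotarev's theorem now provides an auxiliary sequence $j$, with new conductors, such that $\varphi_j(b)=\lim b_n(g_n^2)$ for each $b$.

Let $\mathcal N=G_L\cap\ker\Psi$, which is stable under conjugation by $\tau$. A class $b$ defines a homomorphism $b(g)=\lim b_n(g_n)$ on the group of sequences $g$ in $\mathcal N$. For $w\in G_L$ the cocycle relation gives
\begin{equation}\label{E:affine}
b\big((\tau wg)^2\big)=b\big((\tau w)^2\big)+b(g)+\Psi^\tau(w)\,b(\tau g\tau).
\end{equation}
If the homomorphism $b$ is nonzero, then \eqref{E:affine} is a nonconstant function of $g$ for all but at most one value of $\Psi^\tau(w)$.

This homomorphism is nonzero for $b=e_i$, because $\sigma_{i,n}\in\mathcal N$ for almost all $n$. It is also nonzero for $s$, and for each nonzero $b\in H^1(G_S,\T/P)_P$. To see this, let $\mathcal N_1=\ker\varepsilon\cap\ker\Psi$. By Kummer theory $G_K$ acts on $\mathcal N_1/\mathcal N$ by $\varepsilon$, and $\Psi\not\equiv\varepsilon$ by Lemma \ref{L:p}. So a cocycle vanishing on $\mathcal N$ vanishes on $\mathcal N_1$. It is then a coboundary, since $G_K/\mathcal N_1$ is abelian and $\Psi\not\equiv1$.

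The maximal abelian subextension of $L/K$ is finite over $K(\mu_{p^\infty})$. So $G_L$ has infinite image in $\Delta$, and $\Psi^\tau$ takes infinitely many values on $G_L$, even modulo $\pi$. Choose $w$ making \eqref{E:affine} nonconstant for both $s$ and $e_i$. Each of the two zero sets lies in a coset of a subgroup of infinite index, so some $g$ avoids both. This proves (2).

If $\ff\neq\co_K$, then $G_L$ contains the inertia group at a prime dividing $\ff$. So $\Psi^\tau$ is also nontrivial on $G_L$ modulo each $P\neq(\pi)$. Hence, for every $P$, no nonzero class in $H^1(G_S,\T/P)_P$ is killed by all the $\varphi_j$. Now (1) follows from Lemma \ref{L:uc} and Proposition \ref{P:patch}(2).
\end{proof}

\subsection{The derivative classes}\label{S:classes}
Fix $J$ and $n$, and let $M=\min_{i\in J}M_i$. Put $B_J=\tL[T_i:i\in J]/(T_i^{M_i}-1)$, with $g\in G_K$ acting by $\tP(g)\prod T_i^{\rho_i(g)}$. The construction of \S\ref{S:units}, with $\fg=\ff\prod\ell_i$, gives a class in $H^1(K,B_J)$. Let $Z'$ be a cocycle representing it.

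Fix, once and for all, an element $g_0$ of a decomposition group above $p$ with $\Psi(g_0)\ne1$. The cocycle
$$Z_J(g)=(\tP(g_0)-1)Z'(g)-(g-1)Z'(g_0)$$
depends only on the class of $Z'$. So if $\epsilon_i:B_J\to B_{J\setminus i}$ sends $T_i$ to $1$, the norm relation holds on cocycles:
\begin{equation}\label{E:norm}
\epsilon_iZ_J=(1-b_i\ell_i^{-2})Z_{J\setminus i},\qquad b_i=\tP(\Fr_i).
\end{equation}

Let $D_J:B_J\to\Lambda/M$ be the $\tL$-linear map sending $\prod T_i^{n_i}$ to $\prod n_i$. It satisfies
\begin{equation}\label{E:D}
D_J((T_i-1)x)=D_{J\setminus i}(\epsilon_ix).
\end{equation}
Both $b_i$ and $\ell_i^2$ map to $1$ in $\Lambda/M$. By \eqref{E:norm} and \eqref{E:D}, $D_J$ therefore kills $(T_i-1)B_JZ_J(g)$ for each $i$. So $D_JZ_J$ is a cocycle with values in $\T/M$. As $n$ varies, these cocycles define a class in $\HH_J$.

\begin{Def}
Let $\kappa_J\in\HH_J\otimes\CQ$ be this class divided by $d_c(\Psi(g_0)-1)$, so that $\kappa_\emptyset=z$. The \emph{tame derivatives} of order $r$ are the elements $\delta_J=\col(\loc_p\kappa_J)$ with $|J|=r$.
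\end{Def}

For split $p$ this agrees with the introduction, up to sign and the unit $u$ of \eqref{E:yager}. Indeed, the $\rho_i$ are locally trivial above $p$, so $H^1(K_p,B_J)=H^1(K_p,\tT)\otimes_{\tL}B_J$ and the Coleman map is $\pm u\Col\otimes1$. It takes our class, after removal of the factor involving $c$, to $\pm\int\psi^\tau(g)[g]\prod T_i^{-\rho_i(g)}d\mu_\fg$. Applying $D_J$ gives \eqref{E:tame} up to sign. Finally, as $\Lambda$ is compact and metrizable, limits along the ultrafilter are limits of subsequences.

\begin{Lem}\label{L:ks}
For $i\in J$ we have $\varphi_i(\kappa_J)=0$ and $\partial_i(\kappa_J)=-\varphi_i(\kappa_{J\setminus i})$.
\end{Lem}
\begin{proof}
Write $Z=Z_J$, drop the index $i$, and put $\mathbf N=1+T+\dots+T^{M_i-1}$. On the decomposition group, $Z$ factors through the tame quotient, where $\Fr\,\sigma=\sigma^{\ell^2}\Fr$. Hence
$$\Big(b-1-\frac{\ell^2-1}{M_i}\mathbf N\Big)Z(\sigma)=(T-1)Z(\Fr).$$
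Applying $\epsilon$ gives $(b-\ell^2)\epsilon Z(\sigma)=0$. So $Z(\sigma)=(T-1)x$ for some $x$, and then
$$Z(\Fr)=(b-1)x+\mathbf Nx'$$
for some $x'$. The map $D_J$ kills $(b-1)x$ and $2\mathbf Nx'$. In the limit this gives the first claim.

Applying $\epsilon$ to the last display and using \eqref{E:norm}, we get $(1-b)Z_{J\setminus i}(\Fr)\equiv(b-1)\epsilon x\pmod M$. The image of $\Fr$ in $\Gal(K_\infty/K)$ is nontrivial, so $b-1$ is not a zero divisor in $\tL/M$. Thus $\epsilon x\equiv-Z_{J\setminus i}(\Fr)$, and the second claim follows from \eqref{E:D}.
\end{proof}

\begin{Prop}\label{P:det}
For $J=\{1,\dots,r\}$ we have
$$\kappa_J=\xi\cdot\det\begin{pmatrix}s&e_1&\cdots&e_r\\ \varphi_1(s)&\varphi_1(e_1)&\cdots&\varphi_1(e_r)\\ \vdots&\vdots&&\vdots\\ \varphi_r(s)&\varphi_r(e_1)&\cdots&\varphi_r(e_r)\end{pmatrix}.$$
\end{Prop}
\begin{proof}
The right side is independent of the ordering of $J$ and of the choice of the $e_i$. It satisfies both relations of Lemma \ref{L:ks}: for the first, two rows coincide, and for the second one exchanges the top row with the row of $\varphi_i$. So the differences $E_J$ of the two sides satisfy these relations too, and $E_\emptyset=0$.

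Suppose that $E_J=0$ for all sets of size less than $r$, and let $|J|=r$. Then $\partial E_J=0$, so $E_J=a_Js$ with $a_J\in\CQ$. If $\varphi_i(s)\ne0$ for some $i\in J$, the relation $\varphi_i(E_J)=0$ gives $a_J=0$.

Otherwise fix $i\in J$. Proposition \ref{P:patch}(1) gives $\langle e_i,s\rangle_p=0$, so $\loc_pe_i\in H^+\otimes\CQ$. After subtracting a multiple of $s$ we may assume that $\loc_pe_i=0$. Choose $j$ as in Lemma \ref{L:cheb}(2), and put $E=E_{J\cup j}$. For $k\in J$ the set $(J\cup j)\setminus k$ falls under the case already treated. Hence $\partial_kE=0$ for $k\in J$, while $\varphi_kE=0$ for $k\in J\cup j$. Pairing $E$ with $e_i$ in Proposition \ref{P:patch}(1) leaves
$$0=\partial_j(E)\varphi_j(e_i)=-a_J\varphi_j(s)\varphi_j(e_i).$$
So again $a_J=0$.
\end{proof}

\subsection{Elementary divisors}
Fix $P$ and put $R=\Lambda_P$. Let $\CM_J=(\HH_J)_P$, which is free of rank $|J|+1$ by \eqref{E:partial}. Let $\CM_J^+$ be the kernel of $\col\circ\loc_p$ on $\CM_J$. Write $\langle y_J\rangle$ for the submodule generated by the $y_i$, $i\in J$. Over $R$, the ideal $\Fitt_0$ is multiplicative in short exact sequences of finitely generated modules.

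\begin{Prop}\label{P:fitt}
We have
$$\delta_JR=\pi^t\cdot\Fitt_0\big(X_P/\langle y_J\rangle\big)\cdot\Fitt_0\big(\coker(\varphi:\CM_J^+\to R^J)\big).$$
In particular $\delta_J\in\pi^t\Fitt_{|J|}(X_P)$.
\end{Prop}
\begin{proof}
By Proposition \ref{P:det}, $\delta_J$ is $\xi$ times the determinant of
$$(\col\circ\loc_p,\varphi):\CM_J\to R\oplus R^J$$
on the basis $s,e_1,\dots,e_r$ of $\CM_J\otimes\CQ$. By \eqref{E:partial}, a generator of $\det\CM_J$ is obtained by multiplying $s\wedge e_1\wedge\dots\wedge e_r$ by a generator of $\Fitt_0$ of the submodule $\langle y_J\rangle$ of $X_{\str,P}$. Theorem \ref{T:main} therefore gives
$$\delta_JR=\pi^t\cdot\Fitt_0\big(X_{\str,P}/\langle y_J\rangle\big)\cdot\Fitt_0\big(\coker(\col\circ\loc_p,\varphi)\big).$$
The last cokernel is an extension of $\coker(\col\circ\loc_p)$ by $\coker(\varphi|\CM_J^+)$. By Proposition \ref{P:patch}(3), $\coker(\col\circ\loc_p)$ is the kernel of $X_P/\langle y_J\rangle\to X_{\str,P}/\langle y_J\rangle$. This proves the formula. The last claim holds because adding $r$ relations to $X_P$ gives a module whose $\Fitt_0$ lies in $\Fitt_r(X_P)$.
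\end{proof}

\begin{Prop}\label{P:skew}
Suppose that the $y_i$, $i\in Q$, form a basis of $X\otimes k(P)$. Then $X_P$ is the cokernel of an alternating $Q\times Q$ matrix $\mathsf A$ over $R$. For every $J\subset Q$, the element $\delta_J$ is a unit times $\pi^t$ times the principal minor of $\mathsf A$ indexed by $Q\setminus J$.
\end{Prop}
\begin{proof}
By Proposition \ref{P:patch}(3) and Nakayama's lemma, the sequence
$$\CM_Q^+\xrightarrow{\partial}R^Q\to X_P\to0$$
is exact. Since the $y_i$ are a minimal set of generators, $\partial\equiv0\pmod P$ on $\CM_Q^+$.

We claim that $\varphi:\CM_Q^+\to R^Q$ is an isomorphism. Let $b\in\CM_Q^+$ satisfy $\varphi(b)\equiv0\pmod P$. As also $\partial b\equiv0$, its reduction $\bar b$ lies in $H^1(G_S,\T/P)_P$. The functional $(\cdot,\bar b)$ kills the $y_i$, $i\in Q$, by Proposition \ref{P:patch}(2). It kills $H^+$ by isotropy, and it kills $H^1(K_v,\T)$ for $v\mid\ff$ by Lemma \ref{L:f}. The images of these generate $X_{S,P}$, so $\bar b=0$ by Lemma \ref{L:uc}. Proposition \ref{P:patch}(4) now gives $b\in P\CM_Q^+$. Thus $\varphi$ is injective modulo $P$. As $\CM_Q^+$ is free of rank at least $|Q|$, the claim follows.

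Put $\mathsf A=\mathrm{diag}(u_i)\circ\partial\circ\varphi^{-1}$. Its cokernel is isomorphic to $X_P$. It is skew-symmetric by Proposition \ref{P:patch}(1) and the isotropy of $H^+$, hence alternating because $R$ is a domain of characteristic zero.

The principal minor in question is a unit times the determinant of
$$\big((\varphi_i)_{i\in J},(\partial_i)_{i\in Q\setminus J}\big):\CM_Q^+\to R^Q .$$
The second component has kernel $\CM_J^+$ and cokernel $X_P/\langle y_J\rangle$. So the cokernel of the whole map is an extension of $X_P/\langle y_J\rangle$ by $\coker(\varphi|\CM_J^+)$. Now apply Proposition \ref{P:fitt}.
\end{proof}

\begin{Thm}\label{T:B}
The second assertion of Theorem \ref{C} holds, and so does Theorem \ref{B}.
\end{Thm}
\begin{proof}
If $p$ splits then $\ff\ne\co_K$, since $\ff$ is divisible by the ramified primes of $K$. So in all cases Lemma \ref{L:cheb}(1) provides, for each $P$, a set $Q$ as in Proposition \ref{P:skew}.

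An alternating matrix over a discrete valuation ring is congruent to a sum of a zero matrix and blocks $\left(\begin{smallmatrix}0&a\\-a&0\end{smallmatrix}\right)$. As $X$ has rank one, $|Q|$ is odd and the elementary divisors of the torsion of $X_P$ occur in pairs. Together with $\pi\nmid\CX$, this gives the stated pseudo-isomorphism, and
$$\Fitt_{2i-1}(X_P)=(f_if_{i+1}\cdots)^2R .$$

Let $r=2i-1$. By Proposition \ref{P:fitt}, every tame derivative of order at most $r$ lies in $\pi^t\Fitt_r(X_P)$. It remains to see that they generate this ideal. If $r\ge|Q|$, then $\delta_Q$ generates $\pi^tR$. Otherwise write $|Q|-r=2k$. The ideal generated by the Pfaffians of the principal $2k\times2k$ submatrices of $\mathsf A$ is invariant under congruence. The normal form shows that its square is the ideal of all $2k\times2k$ minors, namely $\Fitt_r(X_P)$. As $R$ is a discrete valuation ring, one of these Pfaffians generates the Pfaffian ideal. Its square is a principal minor generating $\Fitt_r(X_P)$, and Proposition \ref{P:skew} completes the proof.
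\end{proof}

\begin{Rem}\label{R:49}
The conclusion of Theorem \ref{B} fails for $E=X_0(49)$ and $p=7$, where $K=\Q(\sqrt{-7})$ and $\ff=\co_K$. Let $\chi$ be the even character of $\Gal(\Q(\mu_{7^\infty})/\Q)$ with $\chi^2=\varepsilon\omega$. Then $\psi\chi^{-1}$ is a ring class character of conductor $7^\infty$, so it factors through $\Delta$. Hence $\Psi\equiv\chi$ modulo some $P\ne(\pi)$.

Since $7$ is regular, the Euler characteristic formula gives $H^1(G_{\Q,\{7,\infty\}},\chi)=0$. So $s\bmod P$ extends to a cocycle of $G_\Q$ for $\chi\omega$. For any auxiliary sequence $j$, let $g$ be the limit of the Frobenius elements over $\Q$. Then $\chi(g)=1$ and $\omega(g)=-1$, and therefore
$$\varphi_j(s)=s(g^2)\equiv(1+\chi\omega(g))s(g)=0\pmod P .$$
Thus $y_j$ never generates $X_P$ modulo torsion. By Proposition \ref{P:fitt}, every tame derivative of order one lies in $P\CX$.
\end{Rem}

\end{document}
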